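\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title[Isospectral metrics on surfaces with boundary]{H\"older compactness of isospectral metrics on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isospectral sets of flat metrics on a compact surface with boundary are compact, by theorems of Osgood, Phillips, and Sarnak and of Kim. For metrics of variable curvature the heat invariants contain boundary terms of no fixed sign, and those arguments break down. We prove that any set of smooth metrics with the same combined Dirichlet and Neumann spectrum, or equivalently the same spectrum on $1$-forms, is precompact in $C^\alpha$ for every $\alpha<1/2$. Nothing is assumed about the curvature, the geometry of the boundary, or the conformal class. We also show that the Dirichlet spectrum alone gives H\"older compactness when the curvature is bounded above. In place of the heat invariants, the proof uses the values $\zeta(-s)$, $0<s<1/2$, of the spectral zeta function. A Brownian loop formula shows that these values control fractional Sobolev norms of the conformal factor.
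\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a compact connected oriented surface with nonempty boundary, where $g$ is smooth up to the boundary. We write $K$ for the Gauss curvature, $\kappa$ for the geodesic curvature of $\partial\Sigma$, and $\Delta_{D,g}$ and $\Delta_{N,g}$ for the nonnegative Dirichlet and Neumann Laplacians. The \emph{joint spectrum} of $(\Sigma,g)$ is obtained by merging the eigenvalues of these two operators, with multiplicity and with no record of which operator each came from. By the Hodge decomposition, its nonzero part is the nonzero spectrum of the Laplacian on $1$-forms with absolute boundary conditions.

A family of such surfaces is \emph{precompact in $C^\alpha$} if every sequence in it has a subsequence $(\Sigma_j,g_j)$ with the following property: there are diffeomorphisms $F_j:\Sigma\to\Sigma_j$ from a fixed surface such that $F_j^*g_j$ converges in $C^\alpha(\Sigma)$, up to the boundary, to a positive definite metric. Precompactness in $C^\infty$ and in the Sobolev spaces $H^\sigma$, $\sigma>1$, is defined in the same way.

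Our main result holds for arbitrary metrics.

\begin{theorem}\label{main}
Any family of surfaces with the same joint spectrum is precompact in $H^\sigma$ for every $\sigma\in(1,3/2)$. Hence it is precompact in $C^\alpha$ for every $\alpha<1/2$.
\end{theorem}

In particular, the joint spectrum determines a constant $L$ such that any two homeomorphic surfaces with that spectrum are $L$-bi-Lipschitz equivalent. If only the Dirichlet spectrum is known, a one-sided integral bound on the curvature suffices. Let $K_+=\max(K,0)$.

\begin{theorem}\label{dirichlet}
Let $q>1$. Any family of surfaces with the same Dirichlet spectrum on which $\int_\Sigma K_+^q\,dA_g$ is bounded is precompact in $C^\alpha$ for some $\alpha>0$.
\end{theorem}

\subsection{Relation to earlier compactness theorems}
Osgood, Phillips, and Sarnak proved that isospectral sets of closed surfaces are compact in the $C^\infty$ topology \cite{ops1,ops2}. In their argument the determinant of the Laplacian confines the conformal class to a compact set and bounds the conformal factor in $H^1$. The heat invariants, beginning with $\int K^2$, then bound the higher derivatives. Building on work of Melrose \cite{me}, they proved the same result for plane domains with Dirichlet conditions \cite{ops3}.

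For flat surfaces of positive genus with fixed boundary length, Khuri \cite{kh} found that the determinant is not proper, and Sher \cite{sh} computed its asymptotics along her degenerating families. Kim \cite{kim} nevertheless obtained compactness for flat metrics, by comparing them with hyperbolic ones. As is pointed out in \cite{sh}, this left the problem for non-flat metrics open on every surface with boundary. Related theorems have since been proved for surfaces which agree outside a compact set \cite{aar}, for the Steklov spectrum of plane domains \cite{jw}, and for closed three-manifolds \cite{lwz}.

The difficulty lies in the heat invariants. By the formulas of \cite{bg}, the coefficient of $t$ in the Dirichlet heat trace is a linear combination of
\[\int_\Sigma K^2,\qquad\int_{\partial\Sigma}\partial_nK,\qquad\int_{\partial\Sigma}\kappa K,\qquad\int_{\partial\Sigma}\kappa^3.\]
Adding the Neumann coefficient cancels the second integral but not the third, which has no sign and is not controlled by the first. Thus even the two spectra together do not directly yield an $L^2$ bound for $K$.

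We work instead between the determinant and this coefficient, with the values $\zeta(-s)$ of the zeta function for $0<s<1/2$. These are computed by an integral over Brownian loops. Formulas of this kind for zeta functions were used by Morpurgo \cite{mo}; on a surface they express the conformal invariance of the loop measure of Lawler and Werner \cite{lw}. Their connection with the Polyakov--Alvarez formula, which corresponds to $s=0$, is developed in \cite{apps,pps}. What we add is a coercive lower bound for $s>0$. That a heat trace can detect Sobolev regularity is known for Schr\"odinger potentials from work of Smith and Zworski \cite{sz}.

We do not settle the strongest form of the problem, which asks for $C^\infty$ compactness from the Dirichlet spectrum alone. The range $s<1/2$ is the natural limit of our method: unless $\kappa\equiv0$, the zeta function of the joint spectrum has a pole at $-1/2$, and the conformal factor on the double of $\Sigma$ does not lie in $H^{3/2}$.

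\subsection{Examples}
First, let $\Omega$ be a smooth bounded plane domain, and consider a membrane with smooth positive density $\varrho$, whose frequencies are the eigenvalues of the metric $\varrho|dz|^2$. Theorem \ref{sobolev} below shows that the clamped and free frequencies together bound $\log\varrho$ in $C^\alpha(\overline\Omega)$ for each $\alpha<1/2$. If $\Omega$ is simply connected, one must first move the metric by a conformal automorphism. In particular, one can hear positive upper and lower bounds for the density.

Next, the curvature hypothesis of Theorem \ref{dirichlet} is automatic when $K\leq0$. So every Dirichlet isospectral set of nonpositively curved surfaces is H\"older precompact. This includes compact minimal surfaces immersed in Euclidean space, with no condition on their boundary curves.

Finally, determinants alone cannot give such results. In an isothermal chart, multiply a fixed metric by $e^{\psi(x/\epsilon)}$, where $\psi\neq0$ is smooth and compactly supported. As $\epsilon\to0$ the area and both log-determinants stay bounded, by Proposition \ref{alvarez}, but the conformal factors are not equicontinuous.

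\subsection{Organization}
The two theorems are proved together, in two steps. In Section 2 we pass to the double of $\Sigma$ and use determinants, as in \cite{ops2,kim}, to control the conformal class and the $H^1$ norm of the conformal factor. In Section 3 we bound $\Gamma(-s)\zeta(-s)$ from below by a squared $H^{1+s}$ norm minus a nonlinear error. The error has the same scaling as the main term, but it carries a factor of $s$, so it can be absorbed when $s$ is small. This gives a first H\"older bound. After that the error is of lower order, and an iteration reaches every $s<1/2$.

\section{Determinants and the double}

Throughout, we fix a family as in Theorem \ref{main} (\emph{case I}) or Theorem \ref{dirichlet} (\emph{case II}). In either case the heat expansion determines the area $A_g$ and the Euler characteristic. Only finitely many topological types occur, so we may assume that there is just one.

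By uniformization \cite{ops1}, we can write
\[g=\rho\,g_0,\qquad\rho=e^u,\qquad u\in C^\infty(\Sigma),\]
where $g_0$ has geodesic boundary and constant curvature $K_0\in\{1,0,-1\}$. If $K_0=0$, we give $g_0$ area one. The double of $(\Sigma,g_0)$ is a smooth closed surface $(X,g_0)$ with an isometric reflection $\iota$, and we extend $u$ to an even Lipschitz function on $X$. From now on $\Delta$ is the nonnegative Laplacian of $(X,g_0)$. Unmarked integrals, gradients, norms, and distances refer to $(X,g_0)$. Splitting functions into even and odd parts shows that the spectrum of $\rho^{-1}\Delta$ on $L^2(X,\rho\,dA_{g_0})$ is the joint spectrum of $(\Sigma,g)$.

If $K_0=1$, then $X$ is the unit sphere and $\Sigma$ is the hemisphere $x_3\geq0$. By the usual center of mass argument, after a conformal automorphism of $\Sigma$ we may assume that
\begin{equation}\label{balanced}\int x_ie^u=0\qquad(i=1,2,3).\end{equation}
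The condition for $i=3$ holds by symmetry.

We recall the conformal variation of the determinants, omitting zero eigenvalues as usual. Put
\[S(u)=\frac1{48\pi}\int\big(|\nabla u|^2+4K_0u\big).\]

\begin{proposition}[Polyakov--Alvarez formulas \cite{al,we,ops1}]\label{alvarez}
We have
\begin{align*}
\log\det\Delta_{D,g}&=\log\det\Delta_{D,g_0}-\frac12S(u)-\frac1{4\pi}\int_{\partial\Sigma}\kappa\,ds_g,\\
\log\frac{\det\Delta_{N,g}}{A_g}&=\log\frac{\det\Delta_{N,g_0}}{A_{g_0}}-\frac12S(u)+\frac1{4\pi}\int_{\partial\Sigma}\kappa\,ds_g.
\end{align*}
\end{proposition}

Below, $c$ and $C$ denote positive constants which are uniform over the family.

\begin{proposition}\label{hone}
In both cases the surfaces $(\Sigma,g_0)$ form a $C^\infty$ precompact family, and $\|u\|_{H^1(X)}\leq C$.
\end{proposition}

\begin{proof}
Let $h=\log\det\Delta$ in case I and $h=2\log\det\Delta_{D,g_0}$ in case II. We claim that
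\begin{equation}\label{squeeze}c\|\nabla u\|_2^2-C\leq S(u)\leq h+C.\end{equation}
In case I the upper bound follows by adding the two formulas of Proposition \ref{alvarez}. In case II it follows from the first formula, since the Gauss--Bonnet theorem and H\"older's inequality give
\[\int_{\partial\Sigma}\kappa\,ds_g\geq2\pi\chi(\Sigma)-\int_\Sigma K_+\,dA_g\geq-C.\]

For the lower bound, let $\bar u$ be the mean of $u$. Since $\int e^u=2A_g$ is fixed, Jensen's inequality gives $\bar u\leq C$, which suffices when $K_0\leq0$. When $K_0=1$ we have $3S(u)=\frac1{16\pi}\|\nabla u\|_2^2+\bar u$. Under (\ref{balanced}), Aubin's inequality \cite{au} states that
\[\log\int e^u\leq\beta\|\nabla u\|_2^2+\bar u+C_\beta\qquad\text{for every }\beta>\frac1{32\pi}.\]
Taking $\beta=1/(24\pi)$ proves (\ref{squeeze}).

Thus $h$ is bounded below. But $h$ tends to $-\infty$ when $(\Sigma,g_0)$ leaves every compact subset of its moduli space, which by Mumford's criterion happens exactly when the injectivity radius of $X$ tends to zero. For $K_0=-1$ this is a theorem of Wolpert in case I (see \cite{wo,ops2}) and of Kim in case II \cite{kim}. For $K_0=0$ it follows from explicit formulas. If $\Sigma$ is a cylinder of circumference $a$ and height $b$, with $ab=1$, and $\eta$ is Dedekind's function, then
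\[\det\Delta_{D,g_0}=\eta\Big(\frac{ia}{2b}\Big)^2,\qquad\det\Delta=\frac ab\,\eta\Big(\frac{ia}{2b}\Big)^4,\]
and both tend to zero as $a/b\to0$ or $\infty$. For $K_0=1$ the moduli space is a point.

It follows that the metrics $g_0$ form a precompact family. Hence $h\leq C$, and (\ref{squeeze}) bounds $\|\nabla u\|_2$. Trudinger's inequality now bounds $\int e^{u-\bar u}$, so $\bar u\geq-C$ as well.
\end{proof}

All the standard estimates on $(X,g_0)$ used below are therefore uniform over the family. We fix a radius $r_0>0$ which is small compared to the injectivity radius of $X$ and to the width of a collar of $\partial\Sigma$. Writing $[f]_D$ for the mean of $f$ on $D$, we obtain from Trudinger's inequality that
\begin{equation}\label{trudinger}
\int\rho^{a}\leq C_a\quad(a\in\mathbb R),\qquad\big[\exp(c|u-[u]_D|^2)\big]_D\leq C
\end{equation}
for every geodesic disk $D\subset X$ of radius at most $r_0$.

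\section{The zeta function at negative arguments}

In this section we prove the following bound. Together with Proposition \ref{hone} and the Rellich and Sobolev embeddings, it implies Theorems \ref{main} and \ref{dirichlet}.

\begin{theorem}\label{sobolev}
In case I, the functions $u$ are bounded in $H^{1+s}(X)$ for every $s<1/2$. In case II, they are bounded in $H^{1+s}(X)$ for some $s>0$.
\end{theorem}

Let $P=\Delta$ in case I, and let $P$ be the Dirichlet Laplacian of $g_0$ on $X\setminus\partial\Sigma$ in case II. Let $Z(T)$ and $\zeta(z)$ be the heat trace and the zeta function of $\rho^{-1}P$. The spectrum of this operator is the joint spectrum in case I and two copies of the Dirichlet spectrum in case II. So $\zeta$ is the same for all members of the family. Since $Z$ has an expansion in powers of $T^{1/2}$, the function $\Gamma(z)\zeta(z)$ is holomorphic for $-1/2<\re z<0$.

The dependence of constants on $s\in(0,1/2)$ will matter. Constants written $c$ or $C$ do not depend on $s$. Those written $C(s)$ may depend on $s$, but are still uniform over the family.

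\subsection{Computation of $\zeta(-s)$}
Let $p_t(x,x')$ be the heat kernel of $\Delta$, and write $d=d(x,x')$. For $0<t\leq1$ we have the standard estimates
\begin{equation}\label{heat}
p_t\leq\frac Cte^{-d^2/Ct},\qquad p_t=\frac{e^{-d^2/4t}}{4\pi t}\big(1+O(t+d^2)\big)\quad\text{if }d\leq r_0,
\end{equation}
as well as $p_t(x,x)=\frac1{4\pi t}+\frac{K_0}{12\pi}+O(t)$.

Let $\nu_t$ be the measure on loops of duration $t$ in $X$ obtained by integrating the law of the Brownian bridge from $x$ to $x$ against $p_t(x,x)\,dA_{g_0}(x)$. Put $\nu_t^*=\nu_t$ in case I. In case II, let $\nu_t^*$ be the restriction of $\nu_t$ to the loops which avoid $\partial\Sigma$. For a loop $\gamma$ and functions $f$ on $X$ and $F$ on $X\times X$, set
\[\av f=\frac1t\int_0^tf(\gamma(r))\,dr,\qquad\avv F=\frac1{t^2}\int_0^t\!\!\int_0^tF(\gamma(r),\gamma(r'))\,dr\,dr'.\]
The next lemma is the conformal invariance of the loop measure; compare \cite{lw,mo,pps}. We include a short proof.

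\begin{lemma}\label{loops}
The image of the measure $t^{-1}dt\,d\nu_t^*(\gamma)$ under the map $(t,\gamma)\mapsto T=t\av\rho$ is $Z(T)\,dT/T$.
\end{lemma}

\begin{proof}
For $\mu>0$ let $P_\mu=P+\mu\rho$. The Feynman--Kac formula gives $\Tr e^{-tP_\mu}=\int e^{-\mu T}d\nu_t^*$. Differentiating twice in $\mu$ with Duhamel's formula, we find
\[\int T^2e^{-\mu T}d\nu_t^*=t\int_0^t\Tr\big(\rho e^{-rP_\mu}\rho e^{-(t-r)P_\mu}\big)\,dr.\]
The integral of the right side against $dt/t$ is
\[\Tr\big((P_\mu^{-1}\rho)^2\big)=\Tr(\rho^{-1}P+\mu)^{-2}=\int_0^\infty T^2e^{-\mu T}Z(T)\,\frac{dT}T.\]
The claim follows from the uniqueness of Laplace transforms.
\end{proof}

We shall need only the one-point and two-point distributions of these measures. By the Markov property,
\begin{equation}\label{twopoint}
\int\avv F\,d\nu_t=\iint F\,k_t,\qquad k_t(x,x')=\int_0^1p_{\theta t}(x,x')\,p_{(1-\theta)t}(x,x')\,d\theta.
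\end{equation}
Throughout, we abbreviate $\tau=\theta(1-\theta)t$ and $\delta f=f(x)-f(x')$. The first bound in (\ref{heat}) gives $p_{\theta t}p_{(1-\theta)t}\leq C(t\tau)^{-1}e^{-d^2/C\tau}$. Integrating this, we obtain
\begin{equation}\label{kbounds}
\iint d^{\,m}k_t\leq C_mt^{m/2-1}\quad(m\geq0,\ t\leq1),\qquad\int_0^1t^{-1-s}k_t\,dt\leq Cd^{-4-2s}.
\end{equation}
We also use the inequality
\begin{equation}\label{increments}
\iint_{d<r}|\delta f|^p\leq Cr^{2+p}\|\nabla f\|_p^p\qquad(2\leq p\leq3,\ r>0).
\end{equation}
It follows by integration along geodesics when $r\leq r_0$, and from Poincar\'e's inequality otherwise.

Let $\lambda_j$ be the eigenvalues of $\Delta$, and let $f_j$ be the coefficients of $f$ in a real orthonormal eigenbasis. Define
\[Q_t(f)=\iint(\delta f)^2k_t,\qquad e_t(\lambda)=\frac1{2\pi t}\int_0^1\big(e^{-\tau\lambda}-1+\tau\lambda\big)\,d\theta.\]

\begin{lemma}\label{quadratic}
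For real or complex $f\in H^1(X)$ and $0<t\leq1$,
\begin{equation}\label{qt}
\Big|Q_t(f)-\frac1{12\pi}\int\nabla f\cdot\nabla f+\sum_je_t(\lambda_j)f_j^2\Big|\leq Ct\|\nabla f\|_2^2.
\end{equation}
For all $t>0$ and $0\leq\sigma\leq1$ we have $0\leq e_t(\lambda)\leq\min(\lambda/12\pi,\ t^\sigma\lambda^{1+\sigma})$. Moreover,
\begin{equation}\label{mellin}
s(1+s)\int_0^\infty t^{-1-s}e_t(\lambda)\,dt=c_s\lambda^{1+s},\qquad c_s=\frac{\Gamma(1-s)}{2\pi}\int_0^1\big(\theta(1-\theta)\big)^{1+s}d\theta\geq c.
\end{equation}
\end{lemma}

\begin{proof}
The Gaussians $G_t=(4\pi t)^{-1}e^{-d^2/4t}$ satisfy $G_{\theta t}G_{(1-\theta)t}=G_\tau/4\pi t$. Since $\tau\leq t$, it follows from (\ref{heat}) that
\[\Big|p_{\theta t}\,p_{(1-\theta)t}-\frac{p_\tau}{4\pi t}\Big|\leq\frac C\tau e^{-d^2/C\tau}\]
when $d\leq r_0$. When $d>r_0$, each of the two terms on the left satisfies this bound, because $1/t\leq d^2/r_0^2\tau$. By (\ref{increments}), the integral of $|\delta f|^2$ against the right side is at most $C\tau\|\nabla f\|_2^2$. Now (\ref{qt}) follows from
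\[\iint(\delta f)^2p_\tau=2\sum_j(1-e^{-\tau\lambda_j})f_j^2,\qquad\int_0^1\tau\,d\theta=\frac t6.\]
The remaining statements follow from $0\leq e^{-a}-1+a\leq\min(a,a^2)$ and
\[\int_0^\infty t^{-2-s}(e^{-at}-1+at)\,dt=\frac{\Gamma(1-s)}{s(1+s)}\,a^{1+s}\qquad(a\geq0).\qedhere\]
\end{proof}

For $z\in\mathbb C$, we now define
\[Y(z,t)=\int\av\rho^z\,d\nu_t^*,\qquad\Psi(z,t)=\int\big(\av{\rho^z}-\av\rho^z\big)\,d\nu_t^*,\qquad w_z=\frac{\rho^{z/2}-1}z,\]
with $w_0=u/2$. For $\re z>1$ we also set
\[L(z)=\int_0^1t^{z-1}\int\rho^z\,p_t(x,x)\,dt,\qquad B(z)=\int_0^1t^{z-1}\int\rho^z\,p_t(x,\iota x)\,dt,\]
except that in case I we put $B=0$. The Dirichlet heat kernel on the diagonal is $p_t(x,x)-p_t(x,\iota x)$, so in both cases
\begin{equation}\label{split}
\int_0^1t^{z-1}Y(z,t)\,dt=L(z)-B(z)-\int_0^1t^{z-1}\Psi(z,t)\,dt.
\end{equation}
The expansion of $p_t(x,x)$ continues $L$ meromorphically to $\re z>-1$. With (\ref{trudinger}), it also gives
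\begin{equation}\label{lbound}|L(-s)|\leq\frac Cs\int\rho^{-s}\leq C(s).\end{equation}

When $s$ is understood we write $w=w_{-s}$, so that $\nabla w=\frac12\rho^{-s/2}\nabla u$.

\begin{proposition}\label{formula}
The function $B$ continues meromorphically to $\re z>-1/2$. For $0<s<1/2$, with $\Psi_0=\frac{s(1+s)}{12\pi}\|\nabla w\|_2^2$, we have
\begin{align*}
\Gamma(-s)\zeta(-s)={}&L(-s)-B(-s)+\frac{\Psi_0}s+\int_0^1t^{-1-s}\big(\Psi_0-\Psi(-s,t)\big)\,dt\\
&+\int_1^\infty t^{-1-s}Y(-s,t)\,dt.
\end{align*}
\end{proposition}

\begin{proof}
In this proof the surface is fixed. Implied constants may depend on it, and are locally uniform in $z$. We first show that for every $\sigma<1/2$,
\begin{equation}\label{psilimit}
\Psi(z,t)=\frac{z(z-1)}{12\pi}\int\nabla w_z\cdot\nabla w_z+O(t^\sigma)\qquad(t\to0).
\end{equation}
Along a loop, put $\xi=u-\av u$. By Taylor's theorem, both $\av{\rho^z}-\av\rho^z$ and $z(z-1)\avv{(\delta w_z)^2}$ are equal to
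\[\tfrac12z(z-1)e^{z\av u}\av{\xi^2}+O\big(\av{|\xi|^3}\big).\]
Since $u$ is Lipschitz, $\av{|\xi|^3}=O(\avv{d^3})$. So in case I, (\ref{twopoint}) and (\ref{kbounds}) give $\Psi(z,t)=z(z-1)Q_t(w_z)+O(t^{1/2})$. The function $w_z$ is continuous on $X$ and smooth on each closed half, so it lies in $H^{1+\sigma}(X)$. Thus Lemma \ref{quadratic} gives (\ref{psilimit}).

In case II we must discard the loops which meet $\partial\Sigma$. They have measure $\int p_t(x,\iota x)=O(t^{-1/2})$, and the integrand of $\Psi$ is $O(\avv{d^2})$. By H\"older's inequality and (\ref{kbounds}), for any $m>1$ their contribution is
\[O\big(t^{-\frac12(1-1/m)}\,t^{(m-1)/m}\big)=O\big(t^{\frac12(1-1/m)}\big).\]
Hence (\ref{psilimit}) holds in this case too.

Let $\Psi(z,0)$ denote the limit in (\ref{psilimit}). The last integral in (\ref{split}) then continues to $\re z>-1/2$ as
\begin{equation}\label{continued}
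\frac{\Psi(z,0)}z+\int_0^1t^{z-1}\big(\Psi(z,t)-\Psi(z,0)\big)\,dt.
\end{equation}

Next, with $T=t\av\rho$, consider
\[E(z)=\int_0^\infty\!\!\int T^z\big(\mathbf 1_{t<1}-\mathbf 1_{T<1}\big)\,d\nu_t^*\,\frac{dt}t.\]
This is an entire function, since $t$ and $T$ are bounded above and away from zero wherever the integrand is nonzero. By Lemma \ref{loops},
\begin{align*}
E(z)&=\int_0^1t^{z-1}Y(z,t)\,dt-\int_0^1T^{z-1}Z(T)\,dT&&(\re z>1),\\
E(z)&=\int_1^\infty T^{z-1}Z(T)\,dT-\int_1^\infty t^{z-1}Y(z,t)\,dt&&(\re z<0).
\end{align*}
The first line continues the left side of (\ref{split}), and hence $B$. For $\re z<0$, the product $\Gamma(z)\zeta(z)$ equals $\int_1^\infty T^{z-1}Z\,dT$ plus the continuation of $\int_0^1T^{z-1}Z\,dT$; a zero eigenvalue contributes $-1/z+1/z=0$ to this sum. Comparing the two lines, we see that $\Gamma(z)\zeta(z)$ also equals $\int_1^\infty t^{z-1}Y\,dt$ plus the continuation of (\ref{split}). It remains to put $z=-s$ and use (\ref{continued}).
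\end{proof}

\subsection{Sobolev bounds}
Let $\omega(a)=|a|^3e^{2|a|}$, a convex function on $\mathbb R$, and define
\[N_s=\|\Delta^{(1+s)/2}w\|_2,\qquad R_s=\iint\rho(x)^{-s}\,\frac{\omega(\delta u)}{d^{\,4+2s}}.\]
Both are finite for each individual surface when $s<1/2$. The key estimate is the following.

\begin{proposition}\label{coercive}
For $0<s<1/2$,
\[cN_s^2\leq C(s)+B(-s)+Cs\big(\|\nabla w\|_2^2+R_s\big).\]
\end{proposition}

\begin{proof}
We claim that on every loop
\begin{equation}\label{pointwise}
\av{\rho^{-s}}-\av\rho^{-s}\leq s(1+s)\avv{(\delta w)^2}+s\avv{\rho(x)^{-s}\omega(\delta u)}.
\end{equation}
Put $\xi=u-\av u$, $a=\av{\xi^2}$, and $b=\av{|\xi|^3e^{|\xi|}}$. Taylor's theorem and the convexity of $r\mapsto r^{-s}$ give
\[\av{e^{-s\xi}}\leq1+\frac{s^2a}2+\frac{s^3b}6,\qquad\av{e^\xi}^{-s}\geq1-s\big(\av{e^\xi}-1\big)\geq1-\frac{sa}2-\frac{sb}6.\]
So the left side of (\ref{pointwise}) is at most $e^{-s\av u}\big(\frac12s(1+s)a+\frac13sb\big)$.

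Now write $e^{-s\xi/2}=1-s\xi/2+s\vartheta$, where $0\leq\vartheta\leq s\xi^2e^{|\xi|}/8$. The quantity $e^{s\av u}\avv{(\delta w)^2}$ is twice the variance of $\xi/2-\vartheta$ along the loop. It is therefore at least $a/2-2\av{\xi\vartheta}\geq a/2-sb/4$. Since $\frac13+\frac14s(1+s)\leq1$, we obtain
\[\av{\rho^{-s}}-\av\rho^{-s}\leq s(1+s)\avv{(\delta w)^2}+se^{-s\av u}b.\]
At each point $x$ of the loop, $e^{-s\av u}\leq\rho(x)^{-s}e^{|\xi(x)|}$, and Jensen's inequality gives $\omega(\xi(x))\leq\av{\omega(u(x)-u)}$. This proves (\ref{pointwise}).

The right side of (\ref{pointwise}) is nonnegative and $\nu_t^*\leq\nu_t$, so in both cases
\[\Psi(-s,t)\leq s(1+s)Q_t(w)+s\iint\rho(x)^{-s}\omega(\delta u)\,k_t.\]
Write $\mathcal E(t)=s(1+s)\sum_je_t(\lambda_j)a_j^2$, where $a_j$ are the eigenfunction coefficients of $w$. By (\ref{qt}) and (\ref{kbounds}),
\[\int_0^1t^{-1-s}\big(\Psi_0-\Psi(-s,t)\big)\,dt\geq\int_0^1t^{-1-s}\mathcal E(t)\,dt-Cs\big(\|\nabla w\|_2^2+R_s\big).\]
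Lemma \ref{quadratic} also gives $\mathcal E(t)\leq\Psi_0$, whence $\Psi_0/s\geq\int_1^\infty t^{-1-s}\mathcal E(t)\,dt$. We insert these two bounds in Proposition \ref{formula}, discard the nonnegative term containing $Y$, and apply (\ref{mellin}). The result is
\[\Gamma(-s)\zeta(-s)\geq c_sN_s^2+L(-s)-B(-s)-Cs\big(\|\nabla w\|_2^2+R_s\big).\]
The left side is constant on the family, and $L(-s)$ is bounded by (\ref{lbound}).
\end{proof}

We will use the Sobolev inequality
\begin{equation}\label{embedding}
\|\nabla w\|_{2/(1-s)}\leq CN_s.
\end{equation}
Its constant is independent of $s$, as one sees by interpolating between $\|\nabla f\|_2=\|\Delta^{1/2}f\|_2$ and $\|\nabla f\|_4\leq C\|\Delta^{3/4}f\|_2$. The two remaining terms in Proposition \ref{coercive} are controlled by the next two lemmas, which are proved at the end of the paper.

\begin{lemma}\label{remainder}
For $0<s\leq1/4$ we have $R_s\leq C+CN_s^2$.
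\end{lemma}

\begin{lemma}\label{boundary}
In case II, let $q'=q/(q-1)$. If $0<s\leq1/4$ and $2sq'<1$, then $B(-s)\leq C(s)+CsN_s^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sobolev}]
For all small $s$, Proposition \ref{coercive}, (\ref{embedding}), and the two lemmas give
\[cN_s^2\leq C(s)+CsN_s^2.\]
Fix such an $s=s_0$ with $Cs_0\leq c/2$. Since $N_{s_0}$ is finite on each surface, we may absorb the last term, and so $N_{s_0}$ is bounded on the family. By (\ref{embedding}), $\rho^{-s_0/2}\nabla u$ is bounded in $L^{2/(1-s_0)}$. H\"older's inequality and (\ref{trudinger}) then bound $\nabla u$ in $L^p$ for some $p>2$. In particular,
\begin{equation}\label{sup}\|u\|_\infty\leq C.\end{equation}

In view of (\ref{sup}), for any fixed $s$ the function $u=-\frac2s\log(1-sw)$ is a smooth function of $w$ on a fixed compact interval. Hence a bound for $N_s$ gives a bound for $u$ in $H^{1+s}$ and for $\nabla u$ in $L^{2/(1-s)}$. Taking $s=s_0$ finishes case II.

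In case I we iterate. Suppose that $\nabla u$ is bounded in $L^p$, where $p=2/(1-\sigma)$ and $0<\sigma\leq1/3$. Then $p\leq3$, and Morrey's inequality gives $|\delta u|\leq C(\sigma)d^\sigma$. By (\ref{sup}) and (\ref{increments}),
\[\iint_{d<r}\rho(x)^{-s}\omega(\delta u)\leq C(\sigma)\,r^{\sigma(3-p)}\,r^{2+p}=C(\sigma)\,r^{4+3\sigma}.\]
Summing over dyadic values of $r$, we find that $R_s$ is bounded on the family for each $s<3\sigma/2$. Also $\|\nabla w\|_2\leq C$ and $B=0$. So Proposition \ref{coercive} bounds $N_s$ for each $s<3\sigma/2$. Starting from $\sigma=s_0$, we reach $\sigma=1/3$ after finitely many steps. One more step gives every $s<1/2$.
\end{proof}

\subsection{Proof of Lemma \ref{remainder}}
\begin{proof}
By (\ref{trudinger}), the pairs with $d\geq r_0$ contribute at most $C$ to $R_s$. For the remaining pairs we use the maximal function
\[M(x)=\sup_{r\leq r_0}\big[|\nabla u|^{3/2}\big]_{D(x,r)}^{2/3}.\]
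Fix $x$, write $M=M(x)$, and let $D=D(x,r)$ with $r\leq r_0$. We claim that
\begin{equation}\label{local}
\big[\omega(u(x)-u)\big]_D\leq C\min\{(rM)^3,\ rM\}.
\end{equation}

The Sobolev--Poincar\'e inequality gives $[\,|u-[u]_D|^6]_D^{1/6}\leq CrM$. Applying it to the disks $D(x,2^{-j}r)$ and summing over $j$, we also get
\begin{equation}\label{telescope}|u(x)-[u]_D|\leq CrM.\end{equation}
If $rM\leq1$, these two bounds, (\ref{trudinger}), and the Cauchy--Schwarz inequality give
\[\big[\omega(u(x)-u)\big]_D\leq\big[|u(x)-u|^6\big]_D^{1/2}\,\big[e^{4|u(x)-u|}\big]_D^{1/2}\leq C(rM)^3.\]

If $rM>1$, let $D'=D(x,1/M)\subset D$. By Jensen's inequality on $D'$ and (\ref{trudinger}),
\[\exp\big(c\,|[u]_{D'}-[u]_D|^2\big)\leq C\,\frac{|D|}{|D'|}\leq C(rM)^2.\]
Together with (\ref{telescope}) for $D'$, this yields $|u(x)-[u]_D|\leq C+C\sqrt{\log(rM)}$. Since $\omega(a)\leq Ce^{3|a|}$, another use of (\ref{trudinger}) bounds the left side of (\ref{local}) by $C\exp\big(C\sqrt{\log(rM)}\big)\leq CrM$. This proves (\ref{local}).

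We now sum over the radii $r=2^{-j}r_0$. Because $s\leq1/4$,
\[\int_{D(x,r_0)}\frac{\omega(u(x)-u)}{d^{\,4+2s}}\leq C\sum_rr^{-2-2s}\min\{(rM)^3,\ rM\}\leq CM^{2+2s}.\]
With $p=2/(1-s)$, H\"older's inequality then gives
\begin{equation}\label{holder}
R_s\leq C+C\int\rho^{-s}M^{2+2s}\leq C+C\|\rho^{-s/2}M\|_p^2\,\|M\|_2^{2s}.
\end{equation}

The maximal theorem in $L^{4/3}$ gives $\|M\|_2\leq C$. To handle the other factor, let $W=\rho^{-sp/2}$. By (\ref{trudinger}), $[W]_D[W^{-4}]_D^{1/4}\leq C$ for all disks $D$. That is, $W$ lies in the Muckenhoupt class $A_{5/4}$ with a uniform constant. The maximal operator is therefore bounded on $L^{5/4}(W)$ \cite{mu}. By interpolation with $L^\infty$, it is uniformly bounded on $L^{2p/3}(W)$, as $4/3\leq2p/3\leq2$. Applying this to $|\nabla u|^{3/2}$ and using (\ref{embedding}), we obtain
\[\|\rho^{-s/2}M\|_p\leq C\|\rho^{-s/2}\nabla u\|_p\leq CN_s.\]
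The lemma now follows from (\ref{holder}).
\end{proof}

\subsection{Proof of Lemma \ref{boundary}}
\begin{proof}
Let $y$ be the distance to $\partial\Sigma$, so that $d(x,\iota x)=2y$. On the collar $\{y\leq r_0\}\subset\Sigma$ we have $g_0=dy^2+J(y)^2d\ell^2$, where $\ell$ is arclength on $\partial\Sigma$ and $J$ is $\cos y$, $1$, or $\cosh y$. Choose a smooth cutoff $\phi(y)\geq0$ which equals $1$ near $0$ and vanishes for $y\geq r_0/2$. Put
\[F_z(y)=\phi(y)\int_{\partial\Sigma}\rho(\ell,y)^z\,d\ell.\]
By (\ref{heat}) and the estimate $J=1+O(y^2)$, for $t\leq1$ we have
\begin{equation}\label{collar}
\int\rho^z\,p_t(x,\iota x)=\frac1{2\pi t}\int_0^\infty F_z(y)e^{-y^2/t}\,dy+O\Big(\int\rho^{\re z}e^{-y^2/Ct}\Big).
\end{equation}
The error is $O(t^{1/2})$ on each fixed surface, so its contribution to $B(z)$ converges for $\re z>-1/2$. At $z=-s$ this contribution is at most $Cs^{-1}\int\rho^{-s}y^{-2s}$.

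For the main term of (\ref{collar}), first take $1/2<\re z<1$, and write $\int_0^1dt=\int_0^\infty dt-\int_1^\infty dt$. The integral over $[1,\infty)$ is holomorphic for $\re z<1$ and nonnegative at $z=-s$, so we may omit it from an upper bound. The integral over $(0,\infty)$ is
\[\frac{\Gamma(1-z)}{2\pi}\int_0^\infty F_z(y)\,y^{2z-2}\,dy=\frac{\Gamma(1-z)}{4\pi z(2z-1)}\int_0^\infty F_z''(y)\,y^{2z}\,dy,\]
and the right side continues to $\re z>-1/2$. Therefore
\begin{equation}\label{bupper}
B(-s)\leq\frac{\Gamma(1+s)}{4\pi s(1+2s)}\int_0^\infty F_{-s}''(y)\,y^{-2s}\,dy+\frac Cs\int\rho^{-s}y^{-2s}.
\end{equation}

The coefficient of the first integral is positive, so only an upper bound for $F_{-s}''$ is needed. On $\Sigma$ the curvature equation reads $\Delta u=2(K\rho-K_0)$. Thus $f=\rho^{-s}$ satisfies
\[f_{yy}+\frac{J'}Jf_y+\frac1{J^2}f_{\ell\ell}=-\Delta f=2s(K\rho-K_0)f+4s^2|\nabla w|^2.\]
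The term $J^{-2}f_{\ell\ell}$ integrates to zero in $\ell$, and $|f_y|\leq2sf^{1/2}|\nabla w|\leq f+s^2|\nabla w|^2$. Consequently
\[F_{-s}''(y)\leq C\int_{\partial\Sigma}\big(sK_+\rho^{1-s}+s^2|\nabla w|^2+\rho^{-s}\big)\,d\ell,\]
and (\ref{bupper}) becomes
\begin{equation}\label{threeterms}
B(-s)\leq C\int_\Sigma K_+\rho^{1-s}y^{-2s}\,dA_{g_0}+Cs\int|\nabla w|^2y^{-2s}+\frac Cs\int\rho^{-s}y^{-2s}.
\end{equation}

By H\"older's inequality and (\ref{trudinger}), $\int\rho^ay^{-b}$ is bounded on the family whenever $a\in\mathbb R$ and $0\leq b<1$. This bounds the third term of (\ref{threeterms}) by $C(s)$. Since $2sq'<1$, it also bounds the first term, which is at most
\[C\Big(\int_\Sigma K_+^q\,dA_g\Big)^{1/q}\Big(\int\rho^{1-sq'}y^{-2sq'}\Big)^{1/q'}\leq C(s).\]

Finally, multiplication by $y^{-1/4}$ is bounded from $H^{1/4}(\Sigma)$ to $L^2(\Sigma)$ by the fractional Hardy inequality \cite[Chapter 1, \S11]{lm}. Hence $\|y^{-s}\nabla v\|_2\leq C\|\Delta^{(1+s)/2}v\|_2$ holds for all $v\in H^{1+s}(X)$ when $s=1/4$. It is trivial when $s=0$, so by interpolation it holds with a uniform constant for $0\leq s\leq1/4$. The second term of (\ref{threeterms}) is therefore at most $CsN_s^2$. This proves the lemma, and with it Theorems \ref{sobolev}, \ref{main}, and \ref{dirichlet}.
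\end{proof}

\begin{thebibliography}{99}

\bibitem{aar} P. Albin, C. L. Aldana, and F. Rochon, \emph{Compactness of relatively isospectral sets of surfaces via conformal surgeries}, J. Geom. Anal. 25 (2015), 1185--1210.

\bibitem{al} O. Alvarez, \emph{Theory of strings with boundaries: fluctuations, topology and quantum geometry}, Nuclear Phys. B 216 (1983), 125--184.

\bibitem{apps} M. Ang, M. Park, J. Pfeffer, and S. Sheffield, \emph{Brownian loops and the central charge of a Liouville random surface}, Ann. Probab. 50 (2022), 1322--1358.

\bibitem{au} T. Aubin, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire}, J. Funct. Anal. 32 (1979), 148--174.

\bibitem{bg} T. Branson and P. Gilkey, \emph{The asymptotics of the Laplacian on a manifold with boundary}, Comm. Partial Differential Equations 15 (1990), 245--272.

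\bibitem{jw} Y. Jin and Z. Wang, \emph{The Steklov determinant and compactness of isospectral planar domains}, arXiv:2608.22330.

\bibitem{kh} H. H. Khuri, \emph{Heights on the moduli space of Riemann surfaces with circle boundaries}, Duke Math. J. 64 (1991), 555--570.

\bibitem{kim} Y.-H. Kim, \emph{Surfaces with boundary: their uniformizations, determinants of Laplacians, and isospectrality}, Duke Math. J. 144 (2008), 73--107.

\bibitem{lw} G. Lawler and W. Werner, \emph{The Brownian loop soup}, Probab. Theory Related Fields 128 (2004), 565--588.

\bibitem{lwz} Y. Li, Y. Wu, and J. Zhou, \emph{Shortest closed geodesics on three-dimensional isospectral manifolds}, arXiv:2609.28380.

\bibitem{lm} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol. I, Springer, 1972.

\bibitem{me} R. Melrose, \emph{Isospectral sets of drumheads are compact in $C^\infty$}, MSRI preprint, 1983.

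\bibitem{mo} C. Morpurgo, \emph{Sharp inequalities for functional integrals and traces of conformally invariant operators}, Duke Math. J. 114 (2002), 477--553.

\bibitem{mu} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. 165 (1972), 207--226.

\bibitem{ops1} B. Osgood, R. Phillips, and P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. 80 (1988), 148--211.

\bibitem{ops2} B. Osgood, R. Phillips, and P. Sarnak, \emph{Compact isospectral sets of surfaces}, J. Funct. Anal. 80 (1988), 212--234.

\bibitem{ops3} B. Osgood, R. Phillips, and P. Sarnak, \emph{Moduli space, heights and isospectral sets of plane domains}, Ann. of Math. (2) 129 (1989), 293--362.

\bibitem{pps} M. Park, J. Pfeffer, and S. Sheffield, \emph{Brownian loops on non-smooth surfaces and the Polyakov--Alvarez formula}, preprint, 2023.

\bibitem{sh} D. A. Sher, \emph{The determinant on flat conic surfaces with excision of disks}, Proc. Amer. Math. Soc. 143 (2015), 1333--1346.

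\bibitem{sz} H. Smith and M. Zworski, \emph{Heat traces and existence of scattering resonances for bounded potentials}, Ann. Inst. Fourier 66 (2016), 455--475.

\bibitem{we} W. Weisberger, \emph{Conformal invariants for determinants of Laplacians on Riemann surfaces}, Comm. Math. Phys. 112 (1987), 633--638.

\bibitem{wo} S. Wolpert, \emph{Asymptotics of the spectrum and the Selberg zeta function on the space of Riemann surfaces}, Comm. Math. Phys. 112 (1987), 283--315.

\end{thebibliography}

\end{document}
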